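\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{lemma}{Lemma}
\newtheorem*{maintheorem}{Main Theorem}
\newcommand{\capa}{\operatorname{cap}}

\title{Weighted Set and Vertex Cover within a Factor of $r$\\
in Linear Work and Polylogarithmic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic parallel algorithm that approximates minimum-weight set
cover within a factor of $r$, where no element lies in more than $r$ sets. It
performs linear work and takes polylogarithmic time, for every $r$ and for
arbitrary weights. For weighted vertex cover in an $m$-edge graph it achieves
ratio $2$ with $O(m)$ operations in $O(\log^2 m)$ time. The main step computes an
exactly maximal edge packing, in a number of rounds that does not depend on the
weights.
\end{abstract}

\section{Introduction}

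Consider a weighted set-cover instance with $m$ elements, in which the set sizes
sum to $M$ and each element lies in at most $r$ sets. A sequential algorithm finds
a cover within a factor of $r$ of optimal in $O(M)$ steps \cite{BE}. Khuller,
Vishkin and Young \cite{KVY} gave a deterministic parallel counterpart. It has
ratio $r/(1-\epsilon)$, and it uses $O(r\log^2m\,\log\frac1\epsilon)$ time and
$O(rM\log\frac1\epsilon)$ operations on an EREW PRAM. To reach ratio $r$, their
$\epsilon$ must shrink as the weights grow.

We remove the loss in the ratio and both extra factors in the work. Our algorithm
is deterministic and runs on an EREW PRAM. It finds a cover of weight at most $r$
times the minimum, and a packing that certifies this, using
\[
O(M)\ \text{operations}\qquad\text{and}\qquad
\min(r,\log M)^{O(1)}\log^2M\ \text{time}.
\]
The work is optimal and the time is polylogarithmic for all $r$. For fixed $r$ the
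time is $O(\log^2m)$, so the result improves \cite{KVY} for every $\epsilon$. For
fixed $r$, any smaller constant ratio is NP-hard under the Unique Games Conjecture
\cite{KR}.

The packing found in \cite{KVY} is nearly maximal. We show how to find an
\emph{exactly} maximal one in $r^{O(1)}\log^2M$ time, with $O(M)$ operations
whenever $r$ is polylogarithmic.

There are two limitations. The hidden exponents are large, so for slowly growing
$r$ and fixed $\epsilon$ the time bound of \cite{KVY} is smaller than ours. Also,
when $r$ is more than polylogarithmic, the certifying packing need not be maximal.
We do not settle whether maximal packing is in NC for unrestricted $r$.

\subsection{Related Work}

The ratio $r$ is due to Hochbaum \cite{Hoch}, and the linear-time algorithm to
Bar-Yehuda and Even \cite{BE}. For $r=2$ and unit weights, a maximal matching
suffices, and Kelsen \cite{Kel} and Han \cite{Han} find one deterministically in
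linear work and polylogarithmic time.

For $r=2$ and arbitrary weights, Koufogiannakis and Young \cite{KY} obtain ratio
$2$ in RNC, with a logarithmic number of rounds and linear expected work. Their
algorithm for $r>2$ is a distributed one that allows unrestricted local
computation; as noted in \cite{DDLM}, it does not yield an RNC algorithm.
Ben-Basat, Even, Kawarabayashi and Schwartzman \cite{BEKS} give a deterministic
distributed algorithm that reaches ratio $r$ in $O(r\log M)$ rounds when the
weights are polynomially bounded integers. A direct simulation spends $O(M)$
operations on each round. Dhulipala, Dinitz, {\L}\k{a}cki and Mitrovi\'c
\cite{DDLM} achieve linear work and logarithmic CRCW time, with a randomized
algorithm that has expected ratio $(1+\epsilon)r$ on unweighted instances.

To our knowledge, ratio $r$ for weighted instances in linear work and
polylogarithmic time was not known deterministically for any $r\ge2$, nor with
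randomization for any $r\ge3$. We also know of no earlier RNC algorithm for maximal
packing with $r=3$ and arbitrary weights.

Following Ghaffari and Grunau \cite{GG}, two recent papers, by Ghaffari and Jiang
\cite{GJ} and by Hutton and Melrod \cite{HM}, derandomize maximal independent set
and coloring in linear work. The first also gives an
$O(\log s\,\log\log M)$-approximation for unweighted set cover with sets of size at
most $s$.

We borrow several ideas. The inner loop of our basic round, and its analysis, are
adapted from \cite{KVY}. Running a wasteful algorithm on a sequence of small pieces
is the strategy of \cite{HM}. Colorings with few monochromatic pairs, applied to
small bundles of neighbors, are central in \cite{GG,GJ}, and \cite{GJ} also packs
counters into words. Fixing a hash function one position at a time, while examining
each pair only once, is due to Luby \cite{Luby} and Han \cite{Han}. The main new
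ingredients are the exact saturation step (Lemma~\ref{round}) and the charging
argument for batches (Lemma~\ref{batch}).

\subsection{Problem Definitions}

We use the language of hypergraphs: sets become vertices, and each element becomes
an edge consisting of the sets that contain it. Thus $G=(V,E)$ has $m$ edges, each
with at most $r$ vertices, and its \emph{size}, the sum of the edge sizes, is $M$.
For $F\subseteq E$, write $F(v)$ for the edges of $F$ containing $v$. For a function
$f$ and a set $S$, write $f(S)=\sum_{x\in S}f(x)$.

We assume that $r\ge2$, that $M$ exceeds a suitable constant, and that there are no
empty edges or isolated vertices. We also assume that all weights $w(v)$ are
positive, since vertices of weight zero can be taken for free. Let $L$ be the least
integer with $2^L>M$. In subroutines, $r$ and $L$ always refer to the original
input.

\paragraph{Vertex Cover.}
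A \emph{cover} is a set $C\subseteq V$ that meets every edge. We wish to minimize
$w(C)$.

\paragraph{Edge Packing.}
A \emph{packing} is a function $p:E\to\mathbb R_{\ge0}$ whose \emph{residual
weights} $w_p(v)=w(v)-p(E(v))$ are all non-negative. A vertex is \emph{saturated}
if $w_p(v)=0$. The packing is \emph{maximal} if every edge contains a saturated
vertex.

\subsection{The Model}

The input lists the edges at each vertex and the vertices of each edge in arrays,
with pointers between the two copies of each incidence. Words have $\Theta(L)$ bits
and support the usual arithmetic and bitwise operations. As in the main analysis of
\cite{KVY}, an arithmetic operation or comparison on weights costs one step.
Section~\ref{integer} treats bounded precision.

We use these standard facts about arrays of length $N\le M^{O(1)}$ \cite{JaJa}.
Prefix sums, broadcasting and compaction take $O(L)$ time and $O(N)$ operations.
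Selection takes $O(L\log L)$ time and $O(N)$ operations. Stable sorting of keys from
$\{1,\dots,k\}$ takes $O(k+L)$ time and $O(N+k)$ operations, by counting within
blocks of $k$ keys.

A single processor can find the leading bit of a word in constant time \cite{FW}. It
can also maintain a set of $L^{O(1)}$ words under insertion, rank and selection in
deterministic constant time per operation \cite{PT}. Hence it can sort $L^{O(1)}$
words in linear time.

\section{Reduction of Vertex Cover to Maximal Packing}

\begin{lemma}[\cite{Hoch,BE}]\label{dual}
Every packing $p$ and cover $C$ satisfy $p(E)\le w(C)$. If $p$ is maximal, then its
saturated vertices form a cover of weight at most $r\,p(E)$.
\end{lemma}
\begin{proof}
Each edge contains between $1$ and $r$ vertices of a cover $C$, so
\[p(E)\le\sum_{v\in C}p(E(v))\le r\,p(E).\]
The middle sum is at most $w(C)$, with equality when all of $C$ is saturated.
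\end{proof}

So it is enough to find a cover and a packing with $w(C)\le r\,p(E)$; both are then
within a factor of $r$ of optimal. For small $r$ we do this by finding a maximal
packing. For large $r$ we construct the pair directly.

\section{The Algorithm}

The following notation refers to whichever hypergraph is being processed. Let $d(v)$
be the degree of $v$, rounded up to a power of two. The sum of all $d(v)$ is at most
twice the size, and so at most $2rm$. Put
\[z(e)=\min_{v\in e}\,w(v)/d(v).\]
Then $z$ is a packing. For each $e$ we fix one vertex attaining this minimum and, as
in \cite{KVY}, say that it \emph{limits} $e$.

We need three coloring tools, which are proved in \S\ref{colorings}. A
\emph{family} is a list of sets of $L$-bit integers, of total size
$N\le M^{O(1)}$. A \emph{pair} consists of two members of one set. Given a coloring
of the integers, a member of a set \emph{collides} if another member of that set has
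the same color. Pairs and collisions are counted separately in each set.

\begin{lemma}[Hashing]\label{hash}
Fix a prime $q$ with $L^{1/10}\le q\le2L^{1/10}$, and let $k\le M^{O(1)}$. A
$k$-coloring that makes at most a $3/k$ fraction of the pairs monochromatic can be
found
\begin{enumerate}
\item[(a)] in $O(L)$ time and $(kL)^{O(1)}N$ operations, if all sets have size two;
\item[(b)] in $O(L^2/\log L)$ time and $O(N+L^2)$ operations, if $k$ and all set
sizes are at most $q$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Spreading]\label{spread}
Suppose all sets have size at most $b$, where $2\le b\le L^{O(1)}$. A coloring with
$b^{O(1)}$ colors and at most $N/b$ collisions can be found in $O(b+L^2)$ time and
$O(N+L^2)$ operations.
\end{lemma}

To \emph{group} a set of edges is to assign each edge to one of its vertices. The
edges assigned to $v$ form the group with \emph{center} $v$.

\begin{lemma}[Separation]\label{sep}
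Let $F\subseteq E$ be grouped, let $K\ge1$, and suppose $K$ and $m/|F|$ are
$r^{O(1)}$. A procedure {\sc Separate}$(F,K)$ finds $F'\subseteq F$ with
$|F'|\ge m/r^{O(1)}$ such that:
\begin{enumerate}
\item[(i)] each group keeps either none or at least half of its edges;
\item[(ii)] for each vertex $u$, either $|F'(u)|\le d(u)/K$, or $F'(u)$ lies within
one group.
\end{enumerate}
It uses $r^{O(1)}L$ time and $r^{O(1)}m$ operations, plus one application of
Lemma~\ref{hash} to $r^{O(1)}m$ sets of size two, with $k=r^{O(1)}$.
\end{lemma}

We call $u$ \emph{sparse} if $|F'(u)|\le d(u)/K$. Otherwise $u$ is \emph{owned} by
the group containing $F'(u)$.

\subsection{Saturating Vertices Exactly}

Let $\Lambda$ be the least power of two that is at least $2^{17}r^3$, and let
$\epsilon=\Lambda^{-8r}$. The next procedure grows an auxiliary packing $x$. Write
$\sigma(v)=w_x(v)/w(v)$. Call an edge $e\in F_1$ \emph{active} if
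$x(e)\le16r\,z(e)$ and $\sigma(v)>\epsilon$ for all $v\in e$.

\medskip\noindent
{\sc Round}$(G,w)$ --- \emph{Returns a packing whose saturated vertices meet many
edges.}
\begin{enumerate}\itemsep0pt
\item Group the edges by limiting vertex. Discard the group of $v$ if it has fewer
than $d(v)/(4r)$ edges. Apply {\sc Separate} to the rest with $K=34r$, obtaining
$F_1$.
\item Set $x=0$. While more than $|F_1|/4$ edges are active, simultaneously raise
$x(e)$ by $\min_{v\in e}w_x(v)/d(v)$ for every active $e$.
\item For $\gamma\in\{\Lambda^{-1},\dots,\Lambda^{-8r}\}$, call an edge of $F_1$
\emph{spoiled} if it contains a vertex with $\gamma<\sigma(v)\le\Lambda\gamma$.
Choose the $\gamma$ that spoils the fewest edges.
\item Let $T=\{v:\sigma(v)\le\gamma\}$. Let $F_2$ consist of the unspoiled edges of
$F_1$ that meet $T$.
\item Group $F_2$ by assigning $e$ to a vertex of $e\cap T$ with least $d(\cdot)$.
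Discard the group of $v$ if it has fewer than $d(v)/(544r^2)$ edges. Apply
{\sc Separate} to the rest with $K=\Lambda$, obtaining $F_3$.
\item Let $s$ be the residual weights of $(1-\gamma)x$. For each non-empty group $A$
of $F_3$, let $\lambda_A$ be the minimum of $s(u)/|F_3(u)|$ over the vertices $u$
owned by $A$.
\item Return $(1-\gamma)x$, with $\lambda_A$ added on every edge of each group $A$.
\end{enumerate}

\begin{lemma}\label{round}
{\sc Round} returns a packing whose saturated vertices meet at least $m/r^{O(1)}$
edges. The loop in Step 2 has $r^{O(1)}$ iterations.
\end{lemma}
\begin{proof}
\emph{Steps 1 and 2.} Step 1 discards at most $m/2$ edges, so
$|F_1|\ge m/r^{O(1)}$. A non-empty group of $F_1$ with center $v$ has at least
$d(v)/(8r)$ edges, and each has $z(e)=w(v)/d(v)$.

The loop keeps $x$ a packing. Charge each raise to a vertex attaining its minimum.
If $v$ receives $n\le d(v)$ charges in an iteration, then $\sigma(v)$ is multiplied
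by at most $1-n/d(v)\le\exp(-n/d(v))$. Since $v$ is charged only in iterations that
begin with $\sigma(v)>\epsilon$, it receives at most $d(v)(1+\ln\frac1\epsilon)$
charges in all. Each iteration makes more than $|F_1|/4$ charges, so there are
$r^{O(1)}$ iterations.

No single raise exceeds $z(e)$, so $x(e)\le17r\,z(e)$ throughout. Fewer than half of
the edges of a group can have $x(e)>16r\,z(e)$, since otherwise its center $v$ would
have $x(E(v))>w(v)$. When the loop ends, therefore, at least $|F_1|/4$ edges of
$F_1$ contain a vertex with $\sigma(v)\le\epsilon$.

\emph{Steps 3 to 5.} The $8r$ intervals $(\gamma,\Lambda\gamma]$ are disjoint, so an
edge is spoiled for at most $r$ values of $\gamma$. The chosen value spoils at most
$|F_1|/8$ edges. As $\gamma\ge\epsilon$, we get $|F_2|\ge|F_1|/8$.

Let $v\in T$. Then $x(F_1(v))>w(v)/2$, and each edge contributes at most
$17r\,w(v)/d(v)$. So $|F_1(v)|>d(v)/(34r)$, and $v$ is owned in the first
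separation. In particular $z$ is constant on $F_1(v)$, and comparing
$17r\,z(e)\,d(v)$ with $w(v)/2$ gives
\begin{equation}\label{scale}
w(v)/d(v)\le34r\,z(e)\qquad(v\in T,\ e\in F_1(v)).
\end{equation}
Moreover $d(T)\le34r^2|F_1|\le272r^2|F_2|$. So Step 5 discards at most half of $F_2$
before separating, and $|F_3|\ge m/r^{O(1)}$.

\emph{Feasibility.} From now on, groups and ownership refer to $F_3$. Since
$s(u)=(\gamma+(1-\gamma)\sigma(u))\,w(u)$, we have
\begin{equation}\label{slack}
s(u)\ge\max(\gamma,\sigma(u))\,w(u)\ \text{ for all }u,\qquad
s(u)\le2\gamma\,w(u)\ \text{ for }u\in T.
\end{equation}
Let $A$ be a non-empty group with center $v$, and let $z_A$ be the common value of
$z$ on $A\subseteq F_1(v)$. Then $|A|\ge d(v)/(1088r^2)>d(v)/\Lambda$, so $A$ owns
$v$. By (\ref{scale}) and (\ref{slack}),
\[
\lambda_A\le s(v)/|A|\le2\cdot1088\cdot34\,r^3\gamma z_A\le(\Lambda-1)\gamma z_A .
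\]
Thus Step 7 adds at most $\Lambda\gamma z(e)$ to each $e\in F_3$. The total it adds
at a vertex $u$ is at most
\begin{equation}\label{load}
|F_3(u)|\cdot\Lambda\gamma\,w(u)/d(u).
\end{equation}
For a sparse $u$, this is at most $\gamma w(u)\le s(u)$. For $u$ owned by $A$, the
amount added is $\lambda_A|F_3(u)|\le s(u)$. So the output is a packing.

\emph{Progress.} Each group $A$, with center $v$, saturates some vertex $u$ that it
owns. Then $s(u)$ is at most (\ref{load}), so (\ref{slack}) gives both
\[\sigma(u)\le\Lambda\gamma\qquad\text{and}\qquad|F_3(u)|\ge d(u)/\Lambda .\]
The edges of $A$ are unspoiled, so the first inequality forces $u\in T$. The rule in
Step 5 then gives $d(u)\ge d(v)\ge|A|$. Hence $u$ meets at least $|A|/\Lambda$ edges
of $A$. Summing over groups, saturated vertices meet at least $|F_3|/\Lambda$ edges.
\end{proof}

The procedure {\sc Saturate} repeats {\sc Round} until no edges remain. After each
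round it passes to the residual weights, deletes the edges that contain saturated
vertices, and deletes isolated vertices. The sum of the packings it finds is
maximal. Lemma~\ref{sat} will show that on an instance of size $N$ it uses
$O(r^a(N+L^3))$ operations, where $a$ is an absolute positive integer.

\subsection{Processing the Edges in Batches}

To remove the factor $r^a$, we arrange that {\sc Saturate} sees only a small part of
the input. Assume $r\le L^{O(1)}$, and put $\eta=r^{-a-1}$ and $b=r^{3a+3}$. Each
call to {\sc Saturate} below uses the current residual weights, and its output is
added to $p$.

\medskip\noindent
{\sc Pack}$(G,w)$ --- \emph{Returns a maximal packing.}
\begin{enumerate}\itemsep0pt
\item Set $p=0$. Cut each $E(v)$ into $\lceil|E(v)|/b\rceil$ sets of size at most
$b$. Color the edges by Lemma~\ref{spread}, and postpone every edge that collides in
some set.
\item For each color in turn, form the \emph{batch} of edges of that color that are
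not postponed and contain no saturated vertex. Let $n_v$ be the degree of $v$ in the
batch, and let $N=\sum_vn_v$.
\begin{enumerate}\itemsep0pt
\item Put $\capa(e)=\min_{v\in e}w_p(v)$. The \emph{top} edges of $v$ are its
$\lfloor\eta n_v\rfloor$ batch edges of largest cap. Call $v$ \emph{hot} if the caps
of its other batch edges sum to more than $w_p(v)$.
\item If $\sum_{v\text{ hot}}n_v\le\eta N$, postpone all top edges and all batch
edges at hot vertices. Raise $p(e)$ by $\capa(e)$ on the rest of the batch.
\item Otherwise call the batch \emph{hard}, and run {\sc Saturate} on it.
\end{enumerate}
\item Run {\sc Saturate} on the postponed edges that contain no saturated vertex.
Return $p$.
\end{enumerate}

Step 2(b) keeps $p$ a packing, by the definition of a hot vertex. Each edge raised
there saturates the vertex that determines its cap. Every other edge either already
contains a saturated vertex when considered or is passed to {\sc Saturate}. So the
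output is maximal.

\subsection{Large Rank}

Put $R=14L$. The complete algorithm is as follows.

\medskip\noindent
{\sc Cover}$(G,w)$ --- \emph{Returns a cover $C$ and a packing $p$ with
$w(C)\le r\,p(E)$.}
\begin{enumerate}\itemsep0pt
\item If $r<R^2$, return {\sc Pack}$(G,w)$ and its saturated vertices.
\item Otherwise set $C=\emptyset$. While uncovered edges remain, run the following
\emph{phase} on the hypergraph they form, with the original weights.
\begin{enumerate}\itemsep0pt
\item Cut each edge $e$ into $\lceil|e|/R^2\rceil$ sets of size at most $R^2$. Color
the vertices by Lemma~\ref{spread} with parameter $R^2$. Let $U$ consist of the
edges with at most $4r/R^2$ collisions.
\item For each color in turn, add to $C$ all vertices $v$ of that color with
$R\,z(U(v))\ge w(v)$, and then remove their edges from $U$.
\item Let $y$ equal $Rz$ on $U$ and zero elsewhere. Add to $C$ every $v$ that limits
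at least $d(v)/(8r)$ edges of $U$.
\end{enumerate}
\item Return $C$, and as $p$ the heaviest $z$ or $y$ from any phase.
\end{enumerate}

\begin{lemma}\label{large}
If $r\ge R^2$, then each phase at least halves the size of the uncovered hypergraph.
The output $p$ is a packing, and $w(C)\le r\,p(E)$.
\end{lemma}
\begin{proof}
Consider a phase that starts with size $N$. There are at most $N/R^2$ collisions, so
Step (a) leaves at most $N/(4r)$ edges out of $U$. After Step (c), at most
$\sum_vd(v)/(8r)\le N/(4r)$ edges of $U$ are uncovered. The new size is thus at most
$N/2$, and there are at most $L$ phases.

The function $y$ is a packing. Indeed, a vertex taken in Step (b) has no edges left
in $U$. Any other vertex had $R\,z(U(v))<w(v)$ when it was examined, and $U$ only
shrinks.

An edge placed in $U$ has at most $\lceil r/R^2\rceil+4r/R^2\le6r/R^2$ vertices of
any one color. A vertex taken in Step (b) is paid for by charging $Rz(e)$ to each
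$e\in U(v)$. An edge is charged during only one color, so Step (b) costs at most
$(6r/R)\,z(E)$.

A vertex taken in Step (c) is paid for by charging $8r\,z(e)$ to each edge of $U$
that it limits. So Step (c) costs at most $(8r/R)\,y(E)$. The phase therefore costs
at most $(14r/R)\,p(E)=(r/L)\,p(E)$.
\end{proof}

\section{Complexity Analysis}

\begin{maintheorem}
On a deterministic EREW PRAM, for arbitrary weights:
\begin{enumerate}
\item[(i)] For every $r$, {\sc Cover} finds a cover $C$ and a packing $p$ with
$w(C)\le r\,p(E)$. It uses $O(M)$ operations and $\min(r,\log M)^{O(1)}\log^2M$
time.
\item[(ii)] A maximal packing can be found in $r^{O(1)}\log^2M$ time. The number of
operations is $O(M)$ if $r\le\log^cM$ for a constant $c$, and $r^{O(1)}M$ in
general.
\end{enumerate}
\end{maintheorem}

In the linear-work case of (ii), the hidden constants depend on $c$. Correctness was
shown in the last two sections, so only the costs remain. We first bound the cost of
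{\sc Saturate}, which gives the general case of (ii).

\begin{lemma}\label{sat}
On an instance of size $N\le M$, {\sc Saturate} uses $r^{O(1)}L^2$ time and
$r^{O(1)}(N+L^3)$ operations.
\end{lemma}
\begin{proof}
By Lemma~\ref{round}, each round deletes a $1/r^{O(1)}$ fraction of the edges. So
there are $r^{O(1)}L$ rounds, and their edge counts sum to $r^{O(1)}N$. Apart from
hashing, a round takes $r^{O(1)}L$ time and $r^{O(1)}$ operations per edge. This is
within the stated bounds.

Each round applies Lemma~\ref{hash} twice. If $k>q$, then $L=r^{O(1)}$, and part (a)
is within the same bounds. If $k\le q$, we use part (b) during the first
$r^{O(1)}\log L$ rounds. These calls take $r^{O(1)}L^2$ time and $r^{O(1)}(N+L^3)$
operations in total. By then the number of edges has fallen by any prescribed fixed
power of $L$. This pays for the overhead of part (a), which we use thereafter.
\end{proof}

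\begin{lemma}\label{batch}
The instances that {\sc Pack} passes to {\sc Saturate} have total size at most
$5M/r^a$.
\end{lemma}
\begin{proof}
Step 1 postpones at most $M/b$ edges, and Step 2(b) postpones at most $2\eta N$ edges
of a batch of size $N$. So at most $3\eta M$ edges are postponed. Their size is at
most $3M/r^a$.

Now take a hard batch of size $N$. Let $B$ be the set of its edges that
{\sc Saturate} raises by less than their caps. A hot vertex $v$ lies in more than
$\eta n_v$ edges of $B$. Otherwise all but $\lfloor\eta n_v\rfloor$ of its batch
edges would receive their caps, and this would exceed its residual weight. Summing
over hot vertices gives $r|B|>\eta^2N$.

Each $e\in B$ contains a vertex $v$ that becomes saturated during this batch. If
$n_v=1$, then $e$ received the whole residual weight of $v$, which is at least
$\capa(e)$. So $n_v\ge2$. Since $n_v\le\lceil|E(v)|/b\rceil$, it follows that
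$n_v\le2|E(v)|/b$.

A vertex becomes saturated only once, so the sets $B$ of all hard batches together
have at most $2M/b$ edges. The hard batches therefore have total size at most
$2rM/(b\eta^2)=2M/r^a$.
\end{proof}

\paragraph{Time.}
{\sc Pack} has $b^{O(1)}=r^{O(1)}$ batches, each taking $r^{O(1)}L^2$ time. Its
Steps 1 and 3 obey the same bound. When $r\ge R^2$, {\sc Cover} has at most $L$
phases, each with $L^{O(1)}$ colors, so it takes $L^{O(1)}$ time.

\paragraph{Operations.}
After each coloring in {\sc Pack} or {\sc Cover}, we stably sort both incidence
arrays by color and update the pointers between them. The incidences of one color are
then available grouped by vertex and grouped by edge. Each vertex or edge involved
reads its current state once and broadcasts it. So, apart from calls to
{\sc Saturate}, a color is processed with exclusive access and with work linear in
its number of incidences.

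By Lemmas~\ref{sat} and~\ref{batch}, the calls made by {\sc Pack} cost
$O(M)+(rL)^{O(1)}$ operations. This is $O(M)$ for polylogarithmic $r$. When
$r\ge R^2$, a phase of size $N$ costs $O(N)+L^{O(1)}$ operations, and
Lemma~\ref{large} bounds the total by $O(M)$.

\paragraph{Processors.}
Tasks are allocated by prefix sums, so the usual scheduling argument \cite{JaJa}
applies. For fixed $r$, the time $O(\log^2m)$ is attained with $M/\log^2m$
processors. The Main Theorem now follows from the coloring lemmas, which we prove
next.

\subsection{Computing the Colorings}\label{colorings}

\begin{proof}[Proof of Lemma~\ref{hash}]
Let $\ell\ge k$ be prime, and suppose $h$ maps the integers to $\mathbb Z_\ell$ and
agrees on at most a $1/k$ fraction of the pairs. For $\mu\in\{1,\dots,\ell-1\}$,
give $i$ the color
\[\lfloor k\,(\mu h(i)\bmod\ell)/\ell\rfloor .\]
If $i$ and $i'$ get the same color, then $\mu(h(i)-h(i'))$ is congruent to an integer
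of absolute value less than $\ell/k$. When $h(i)\ne h(i')$, this holds for at most a
$2/k$ fraction of the values $\mu$. So for some $\mu$ it holds for at most a $3/k$
fraction of all pairs.

\smallskip
(a) Take a prime $\ell\in[kL,2kL]$. Let $h(i)$ be the value at
$\xi\in\mathbb Z_\ell$ of the polynomial whose coefficients are the bits of $i$. Two
such polynomials agree at fewer than $L$ points, so some $\xi$ is suitable. Try all
$(\xi,\mu)$ in parallel.

\smallskip
(b) Take $\ell=q$. Write each integer in digits $i_0,i_1,\dots$ of
$\lfloor\log_2q\rfloor$ bits, least significant first. There are $O(L/\log L)$
digits. Working modulo $q$, put
\[h_t(i)=\sum_{j<t}\alpha_ji_j,\qquad h(i)=\sum_j\alpha_ji_j .\]
These sums can be evaluated in constant time. Split the digit positions into $g$
residue classes, where $g$ is a constant such that $g$ digits can hold the number
$Lq^2$. Mask out one class, and multiply by a word holding the matching $\alpha_j$ in
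reverse order at the same spacing. One field of the product is the required inner
product.

The \emph{level} of a pair is the highest position in which its members differ. A
pair of level $t$ has $h(i)=h(i')$ exactly when
\[\alpha_t(i_t-i'_t)+h_t(i)-h_t(i')\equiv0 .\]
Once the earlier coefficients are fixed, just one value of $\alpha_t$ satisfies this.
We choose $\alpha_0,\alpha_1,\dots$ in order, each minimizing the number of agreeing
pairs of its level. Then $h$ agrees on at most a $1/q\le1/k$ fraction of the pairs.
To choose $\alpha_t$, it suffices to have a $q\times q$ table counting the ordered
pairs of level $t$ by the value of $(i_t-i'_t,\,h_t(i)-h_t(i'))$. We must build this
table without listing the pairs.

For each set, one processor sorts it and builds its compressed trie on digits, most
significant first, in linear time. The tries have $O(N)$ nodes, which we sort by the
position at which they branch. Identify a node with the set of members below it. For
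a node $Q$ that branches at position $t$, form
\[
\Bigl(\sum_{i\in Q}X^{i_t}Y^{h_t(i)}\Bigr)
\Bigl(\sum_{i\in Q}X^{-i_t}Y^{-h_t(i)}\Bigr),
\]
taking the exponents in each factor in $\{0,\dots,q-1\}$. Add these products over all
such $Q$ and reduce the exponents modulo $q$. The terms with non-zero $X$-exponent
give the table.

Each polynomial is stored in $4q^2$ fields of $O(\log q)$ bits, wide enough to hold
$q^4$. This fits in a word, so the product is one multiplication. We add the products
in blocks of $q^2$, unpack each block sum, and add the unpacked tables. The cost is
$O(1)$ per node, plus $O(q^2)$.

It remains to form the factors. After choosing $\alpha_t$, we store at $Q$ the two
polynomials $\sum_{i\in Q}Y^{\pm h_{t+1}(i)}$. A child of $Q$ is either a single
member or a node that branched at some $t'<t$. In the second case, $i_t$,
$h_t-h_{t'+1}$ and $h_{t+1}-h_{t'+1}$ are constant on the child, and can be evaluated
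on one member. So the child's contributions, both to the factors and to the
polynomials stored at $Q$, are obtained by rotating and shifting its two stored
words. This takes constant time per child.

Each position thus takes $O(q^2+L)=O(L)$ time, and the total work is $O(N+L^2)$.
Finally, the same multiplication applied to whole sets counts the pairs by
$h(i)-h(i')$. From these counts we choose $\mu$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{spread}]
There are at most $Nb/2$ pairs. If $3b^2\le q$, apply Lemma~\ref{hash}(b) with
$k=3b^2$. At most $N/(2b)$ pairs are monochromatic, so there are at most $N/b$
collisions.

Otherwise $q=b^{O(1)}$, and we may use a product of constantly many $q$-colorings.
Let $\kappa=\lfloor\sqrt q\rfloor$ and $t=\lceil\log_\kappa b\rceil=O(1)$. A
\emph{pass} starts with all members unmarked and repeats the following $t$ times.
In each set, sort the unmarked members into classes by current color. Cut each class
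into as few pieces of size at most $\kappa$ as possible. Refine the coloring by
applying Lemma~\ref{hash}(b) to the pieces, with $k=q$. Mark the members that collide
within their pieces.

Each repetition marks at most $(3/q)N\kappa\le3N/\kappa$ members. It turns an
unmarked class of size $n$ into unmarked classes of size at most
$\lceil n/\kappa\rceil$. So after the pass, the unmarked members of each set have
distinct colors. The number of collisions is then at most twice the number of marks,
hence at most $6tN/\kappa$.

A member that does not collide cannot collide after further refinement. We therefore
run the next pass on the colliding members only. Since $\kappa=L^{\Omega(1)}$ and
$b\le L^{O(1)}$, a constant number of passes leaves at most $N/b$ collisions.
\end{proof}

For separation we use the Margulis--Gabber--Galil expanders. For each $t$ there is an
$8$-regular graph on $\mathbb Z_t^2$, given by explicit affine permutations, whose
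non-trivial eigenvalues have absolute value at most $5\sqrt2$
\cite[Theorem 8.2]{HLW}. By the mixing lemma \cite[Lemma 2.5]{HLW}, its $j$th power
has an edge between any two sets larger than $(5\sqrt2/8)^jt^2$.

\begin{proof}[Proof of Lemma~\ref{sep}]
Let $\beta=|F|/(16Krm)$. For each vertex $u$, place the edges of $F(u)$ on distinct
nodes of such a power, with $d(u)\le t^2\le2d(u)$. With degree $D=\beta^{-O(1)}$,
any two sets of at least $\beta d(u)$ nodes are adjacent.

Two edges of $F(u)$ \emph{conflict} if their nodes are adjacent and they belong to
different groups. There are at most $Drm$ conflicts, each giving a pair of centers.
Color the centers by Lemma~\ref{hash} with $k=\lceil48Drm/|F|\rceil$, and give each
edge the color of its center. Delete both edges of every monochromatic conflict. This
deletes at most $|F|/8$ edges.

Suppose that more than $d(u)/K\ge3\beta d(u)$ surviving edges at $u$ have one color.
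No two of them conflict. Hence their groups cannot be divided into two collections
that each hold at least $\beta d(u)$ of these edges. If every group held fewer than
$\beta d(u)$, adding groups one at a time would produce such a division. So some
group holds at least $\beta d(u)$ of them, and the others together hold fewer than
$\beta d(u)$. We find this majority group by a tournament in which edges of different
groups cancel, and delete the other edges of that color at $u$.

Do this simultaneously for all such vertices and colors. Fewer than $K$ colors qualify
at any vertex, so at most $K\beta\sum_ud(u)\le|F|/8$ more edges are deleted. Now each
color class satisfies (ii).

Finally, delete every group that has lost more than half of its edges. This removes at
most another $|F|/4$ edges and gives (i). Let $F'$ be the largest color class, so that
$|F'|\ge|F|/(2k)$. Apart from hashing, the procedure makes $r^{O(1)}$ scans of the
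incidence arrays and the expanders.
\end{proof}

\subsection{The Intuition for Exact Saturation}

A group of edges can always be raised until one of its vertices is exactly saturated,
and separation lets many groups do so at once. The difficulty is that the first vertex
to be saturated may have tiny degree.

Step 2 of {\sc Round} brings many vertices very close to saturation. An edge has only
$r$ vertices, so among $8r$ scales of slack most are empty for that edge. At an empty
scale, its vertices divide into those in $T$ and those with far too much slack to be
saturated first. Scaling back by $1-\gamma$ then makes the relative slacks within $T$
equal up to a factor of two. Any vertex of $T$ in the edge can now serve as a center.
By choosing one of least degree, we ensure that whichever vertex is saturated first
has degree at least as large.

\subsection{Using Integer Arithmetic}\label{integer}

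Suppose the weights are integers. The quantities $\sigma(v)$ are needed only in
comparisons, which can be made by cross-multiplying. Apart from these, the only
division of a weight by a number other than a power of two is in Step 6 of
{\sc Round}.

To avoid it, round $\lambda_A$ down to a multiple of $2^{-L}\gamma z_A$. The
minimizing vertex $u$ is left with residual weight at most $\gamma z_A$. Choose one
edge of $F_3(u)$, and raise it further by the least residual weight among its owned
vertices. Then $A$ again saturates a vertex that it owns, no owned vertex is
overloaded, and no edge receives more than $\Lambda\gamma z_A$. The proof of
Lemma~\ref{round} needs nothing else.

All stored weights are now dyadic, and each round adds $r^{O(1)}L$ fractional bits. In
particular, maximal packing with weights given in binary is in NC for polylogarithmic
$r$.

If each weight fits in a word, ratio $r$ can be obtained with $O(M)$ word operations
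in polylogarithmic time. In round $i$ of {\sc Saturate}, numbers occupy $r^{O(1)}i$
words. The edge counts fall geometrically, so the operation bound of Lemma~\ref{sat}
still holds, with a larger constant $a$.

In {\sc Pack}, round the output of each call to {\sc Saturate} down to multiples of
$2^{-L}$, but continue to treat the vertices it saturated as saturated. Outside these
calls, numbers occupy $O(1)$ words. Lemma~\ref{batch} holds as before, applied to the
unrounded outputs. Each vertex $v$ of the final cover $C$ has true residual weight at
most $2^{-L}|E(v)|$. So, for a minimum cover $C^*$,
\[w(C)\le r\,p(E)+2^{-L}M<r\,w(C^*)+1 .\]
By integrality, $w(C)\le r\,w(C^*)$. The phases for $r\ge R^2$ use only $L$ fractional
bits and need no change.

\begin{thebibliography}{99}\small\itemsep0pt
\bibitem{BE} R. Bar-Yehuda and S. Even. A linear-time approximation algorithm for the
weighted vertex cover problem. \emph{J. Algorithms} 2, 1981.
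\bibitem{BEKS} R. Ben-Basat, G. Even, K. Kawarabayashi and G. Schwartzman. Optimal
distributed covering algorithms. arXiv:1902.09377, 2019.
\bibitem{DDLM} L. Dhulipala, M. Dinitz, J. {\L}\k{a}cki and S. Mitrovi\'c. Parallel set
cover and hypergraph matching via uniform random sampling. arXiv:2408.13362, 2024.
\bibitem{FW} M. Fredman and D. Willard. Surpassing the information theoretic bound
with fusion trees. \emph{J. Comput. Syst. Sci.} 47, 1993.
\bibitem{GG} M. Ghaffari and C. Grunau. Towards true work-efficiency in parallel
derandomization: MIS, maximal matching, and hitting set. arXiv:2504.15700, 2025.
\bibitem{GJ} M. Ghaffari and C. Jiang. True work-efficiency in parallel
derandomization. arXiv:2608.21987, 2026.
\bibitem{Han} Y. Han. An improvement on parallel computation of a maximal matching.
\emph{Inform. Process. Lett.} 56, 1995.
\bibitem{Hoch} D. Hochbaum. Approximation algorithms for the set covering and vertex
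cover problems. \emph{SIAM J. Comput.} 11, 1982.
\bibitem{HLW} S. Hoory, N. Linial and A. Wigderson. Expander graphs and their
applications. \emph{Bull. Amer. Math. Soc.} 43, 2006.
\bibitem{HM} C. Hutton and A. Melrod. Truly work-efficient parallel deterministic
$(\Delta+1)$-coloring and maximal independent set. arXiv:2608.08296, 2026.
\bibitem{JaJa} J. J\'aJ\'a. \emph{An Introduction to Parallel Algorithms}.
Addison-Wesley, 1992.
\bibitem{Kel} P. Kelsen. An optimal parallel algorithm for maximal matching.
\emph{Inform. Process. Lett.} 52, 1994.
\bibitem{KR} S. Khot and O. Regev. Vertex cover might be hard to approximate to within
$2-\epsilon$. \emph{J. Comput. Syst. Sci.} 74, 2008.
\bibitem{KVY} S. Khuller, U. Vishkin and N. Young. A primal-dual parallel
approximation technique applied to weighted set and vertex covers.
\emph{J. Algorithms} 17, 1994. arXiv:cs/0205037.
\bibitem{KY} C. Koufogiannakis and N. Young. Distributed algorithms for covering,
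packing and maximum weighted matching. \emph{Distributed Computing} 24, 2011.
\bibitem{Luby} M. Luby. Removing randomness in parallel computation without a
processor penalty. \emph{J. Comput. Syst. Sci.} 47, 1993.
\bibitem{PT} M. P\u{a}tra\c{s}cu and M. Thorup. Dynamic integer sets with optimal
rank, select, and predecessor search. FOCS 2014. arXiv:1408.3045.
\end{thebibliography}

\end{document}
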